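\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[The optimal uniform van der Corput exponent]{The optimal uniform van der Corput exponent for $\p_x\p_y^2$ is $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all power decay estimates for the operator
$$
T_\lambda f(x)=\int e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy
$$
that hold uniformly over the smooth phases with $|\p_x\p_y^2S|\ge 1$. The bound $\|T_\lambda\|_{L^p\to L^q}\lesssim\lambda^{-\alpha}$ is uniform if and only if $\alpha\le\min\{\frac14,\frac1q,\frac1{2p'}\}$. The best uniform exponent for the scalar integral is also $1/4$, although each individual phase gives at least $1/3$. This shows that the exponent obtained by Carbery, Christ and Wright is optimal, and answers a problem of Xiao in the negative.
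\end{abstract}

\maketitle

\section{Introduction}\label{intro}

If $k\ge2$ and a real function $u$ satisfies $|u^{(k)}|\ge1$ on an interval $I$, van der Corput's lemma \cite{St} gives
$$
\Big|\int_I e^{i\lambda u(x)}\,dx\Big|\le C_k\lambda^{-1/k}.
$$
This estimate is sharp, and it is uniform, since the constant depends on $k$ alone. Whether the two properties can be had together in several variables is a question going back to Carbery, Christ and Wright \cite{CCW}; see also \cite{CW}. We show that they cannot, already in the plane and for a derivative of order three, and we find the exact loss in that case.

Let $Q=[-1,1]^2$. Fix a function $\chi\in C_0^\infty(\R^2)$, supported in $Q$ and not identically zero. For $\lambda\ge1$ and a real phase $S$ put
$$
I_\lambda(S)=\iint e^{i\lambda S(x,y)}\chi(x,y)\,dx\,dy,\qquad
T_\lambda f(x)=\int e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy .
$$
Write $\|T_\lambda\|_{p\to q}$ for the norm from $L^p(\R)$ to $L^q(\R)$, and $\|T_\lambda\|_p$ when $p=q$. The natural hypothesis is that, for some $k,l\ge1$,
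\begin{equation}\label{hyp}
|\p_x^k\p_y^lS|\ge1\quad\text{on }Q.
\end{equation}
It implies $|I_\lambda(S)|\le C(S)\lambda^{-1/(k+l)}$ for smooth $S$; see \cite{St}. For real analytic $S$, Xiao \cite{X} proved the stronger estimate
\begin{equation}\label{xiao}
\|T_\lambda\|_{\frac{k+l}{k}}\le C(S)\,\lambda^{-\frac1{k+l}},
\end{equation}
which is sharp for a monomial. In the same paper he identified uniformity as the main remaining goal.

\medskip
\noindent\textbf{Problem} (Xiao \cite{X})\textbf{.} Can the constant in \eqref{xiao} be chosen to be the same for all smooth phases satisfying \eqref{hyp}?
\medskip

The pair $(k,l)=(1,1)$ has to be set aside, like the first derivative in one variable, because nothing prevents $\lambda S$ from staying near $2\pi\Z$ on most of $Q$. The first real case is therefore $(k,l)=(1,2)$. Let
$$
\cS=\{S\in C^\infty(\R^2;\R):\ |\p_x\p_y^2S|\ge1\text{ on }Q\}.
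$$
For this class the uniform decay $\lambda^{-1/4}$ was proved in \cite{CCW}, while \eqref{xiao} predicts $\lambda^{-1/3}$. Our first result says that the prediction is wrong and that $1/4$ is the true exponent.

\begin{theorem}\label{M1}
For every $\epsilon>0$ there are constants $c=c(\epsilon,\chi)>0$ and $C=C(\chi)$ such that
$$
c\,\lambda^{-\frac14-\epsilon}\le\sup_{S\in\cS}|I_\lambda(S)|\le C\lambda^{-\frac14}\qquad\text{for all }\lambda\ge1 .
$$
The lower bound remains true if the supremum is restricted to polynomials.
\end{theorem}

The new statement is the lower bound. Since $|I_\lambda(S)|\le4\|T_\lambda\|_{p\to q}$, it answers the Problem in the negative. The failure is by a power of $\lambda$, and it cannot be repaired by changing the Lebesgue exponents or by assuming analyticity. It also supplies the necessary condition that was missing for a complete description of the uniform estimates.

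\begin{theorem}\label{M2}
Let $1\le p,q\le\infty$ and $\alpha\ge0$. There is a constant $C$ such that $\|T_\lambda\|_{p\to q}\le C\lambda^{-\alpha}$ for all $S\in\cS$ and all $\lambda\ge1$ if and only if
$$
\alpha\le\min\Big\{\frac14,\ \frac1q,\ \frac1{2p'}\Big\}.
$$
\end{theorem}

The case $(k,l)=(2,1)$ follows by taking adjoints. When $p=q$ and $\alpha>0$, the theorem is best read in terms of the point $(a,b)=(\frac1{p\alpha},\frac1{p'\alpha})$ used in \cite{X}. For each fixed analytic $S\in\cS$, the estimate holds in the whole quadrant $a\ge1$, $b\ge2$. It is uniform exactly when, in addition, $a+b\ge4$. Thus uniformity removes the vertex $(1,2)$ from the Newton polygon and replaces it by an edge.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (1,5)--(1,3)--(2,2)--(6,2)--(6,5)--cycle;
\draw[<->,thick] (0,5.3) node[above]{$b$}--(0,0)--(6.3,0) node[right]{$a$};
\draw[ultra thick] (1,5)--(1,3)--(2,2)--(6,2);
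\draw[dashed] (1,3)--(1,2)--(2,2);
\fill (1,3) circle (2pt) (2,2) circle (2pt);
\draw[fill=white] (1,2) circle (2pt);
\node[right] at (1.05,3.2) {\small$(1,3)$};
\node[below] at (2.2,2) {\small$(2,2)$};
\node[below] at (0.8,2) {\small$(1,2)$};
\node at (3.8,3.8) {uniform estimates};
\end{tikzpicture}
\end{center}

Theorem \ref{M1} also separates oscillatory integrals from sublevel sets. For $S\in\cS$ the set where $|S|\le t$ has measure $O(t^{1/3}\log^{2/3}(1/t))$, uniformly in $S$; see Lemma \ref{sub}. So the uniform sublevel exponent is $1/3$, and the uniform oscillatory exponent is strictly smaller.

For a fixed phase the decay of $T_\lambda$ is well understood. The sharp $L^2$ estimates are due to Phong and Stein \cite{PS} in the analytic case, and to Rychkov \cite{R} and Greenblatt \cite{Gb} in the smooth case. The $L^p$ estimates for analytic phases were completed in \cite{X}.

The known uniform results are of two types. Those of the first type give the expected exponent, but limit the complexity of the phase. Phong, Stein and Sturm \cite{PSS} proved \eqref{xiao} up to a logarithm for polynomials, with a constant depending on the degree. Other results under a restriction of this kind are in \cite{CCW,Gr,BGZZ}. Those of the second type assume only \eqref{hyp} and give a smaller exponent. The main example is the bound $\|T_\lambda\|_2\le C\lambda^{-1/(2l)}$ of \cite{CCW} for $k=1$ and $l\ge2$. We refer to \cite{Gn} for a more recent account. Theorem \ref{M1} shows that the gap between the two types is real. In particular the constant in \cite{PSS} cannot be made independent of the degree.

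Our phases have very large higher derivatives, so they do not bear on estimates whose constants may depend on a $C^m$ norm of $S$. They give no information when $k+l\ge4$. We do not know whether the $\epsilon$ in Theorem \ref{M1} can be removed.

Section \ref{SOP} describes the idea of the construction, and Section \ref{pre} collects the analytic tools. In Section \ref{red} both theorems are reduced to a statement about a finite sequence of convex functions. The sequence is defined in Section \ref{con}, and its properties are verified in Section \ref{ver}.

\section{Strategy of the proof}\label{SOP}

This section is informal and is not used in the proofs. Put $e(t)=e^{2\pi it}$. Cut the $x$-interval into $N\sim\lambda$ pieces and freeze $x$ on each piece. The phase becomes a sequence $\Phi_0,\dots,\Phi_{N-1}$ of functions of $y$, and the hypothesis becomes $(\Phi_j-\Phi_{j-1})''\ge1$. We need one function $f$, with $|f|\le1$, whose correlation with every $e(\Phi_j)$ is about $N^{-1/4}$.

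We take $f=F/\|F\|_\infty$, where $F$ is a sum of $K$ waves with widely separated frequencies and $\|F\|_\infty\approx K^{1/2}$. If $e(\Phi_j)$ is glued together from pieces of these waves, its correlation with $f$ is about $K^{-1/2}$. So we have to glue $N\approx K^2$ functions out of $K$ waves. The model is the family of $K^2$ staircases $\rho+\lfloor\tau y\rfloor$, $0\le\rho,\tau<K$, which resembles Elekes's configuration of points and lines \cite{E}. The value of the staircase tells which wave is used at $y$.

We write $j$ in positional notation and make $\Phi_j$ essentially linear in the digits. A digit with place value $R$ must bring a second derivative of size $R$. There are two ways to provide it.
\begin{enumerate}
\item[(A.1)] The digit shifts the index of the wave. The second derivative is then built into the waves, together with any upward jumps of the first derivative that we may need. This multiplies $K$ by the radix of the digit.
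\item[(A.2)] The digit adds a staircase with somewhat more than $R^{1/2}$ steps. Between two steps a second derivative of size $R$ hardly changes the phase. At each step we restart the parabola, and the large jump in frequency pays for the restart. This uses no new waves, provided that about $R^{1/2}$ are already available.
\end{enumerate}
Alternating blocks of digits of the two kinds give $K\approx N^{1/2}$.

The difficulty lies in the carries. When a digit increases, all the lower digits return to zero, and the jumps that they contributed are subtracted. So the jumps attached to each digit must dominate those of all the lower digits. We arrange this by indexing the waves by vectors, whose coordinates carry frequencies $\Lambda,\Lambda^2,\Lambda^3,\dots$ with $\Lambda\to\infty$. To dominate a jump it is then enough to move up by one coordinate, which costs little compared with the length of a block.

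Finally, $F$ must have small supremum. We pair the coordinates of low frequency with those of high frequency and use the entries of a Fourier matrix as coefficients, as in the sequences of Frank and Zadoff \cite{FZ}. The pairing is chosen so that the new discontinuities fall only on points where a large jump is already present.

\subsection*{Notation}
If $\gamma$ is piecewise smooth, $[\gamma](z)=\gamma(z+)-\gamma(z-)$ is its jump at $z$, and $[\gamma'](z)$ is the jump of its pointwise derivative. We write $t_+=\max(t,0)$. A constant $C_d$ depends only on $d$ and may change from line to line.

\section{Preliminary: analytic lemmata}\label{pre}

The first lemma gives all the upper bounds. It is the $TT^*$ argument of \cite{CCW}.

\begin{lemma}\label{TT}
For $S\in\cS$ one has $\|T_\lambda\|_{2\to4}\le C(\chi)\lambda^{-1/4}$.
\end{lemma}

\begin{proof}
The kernel of $T_\lambda T_\lambda^*$ is
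$$
\int e^{i\lambda(S(x,y)-S(x',y))}\chi(x,y)\overline{\chi(x',y)}\,dy .
$$
Since $\p_x\p_y^2S$ has constant sign on $Q$, the second derivative of $S(x,y)-S(x',y)$ in $y$ is at least $|x-x'|$ in absolute value. By van der Corput's lemma the kernel is at most $C(\lambda|x-x'|)^{-1/2}$. The Hardy--Littlewood--Sobolev inequality gives $\|T_\lambda T_\lambda^*\|_{4/3\to4}\le C\lambda^{-1/2}$.
\end{proof}

The next lemma says that a discontinuity of the phase is harmless wherever the derivative has a large upward jump. No assumption is made on the size of the discontinuity.

\begin{lemma}\label{kink}
Let $Z\subset(0,1)$ be finite. Suppose that on each component of $(0,1)\setminus Z$ the real function $\gamma$ is a quadratic polynomial with $\gamma''=1$, and that $[\gamma'](z)\ge L>0$ for all $z\in Z$. Then there is $\tilde\gamma:\R\to\R$ such that $\tilde\gamma(y)-y^2/2$ is convex and $e(\tilde\gamma)=e(\gamma)$ on $[0,1]$ outside a set of measure at most $\#Z/L$.
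\end{lemma}

\begin{proof}
Put $a_z=[\gamma](z)$ and $b_z=[\gamma'](z)$. There is an affine function $\ell$ such that, almost everywhere on $[0,1]$,
$$
\gamma(y)=\frac{y^2}2+\ell(y)+\sum_{z\in Z}\big(a_z\Id_{[z,\infty)}(y)+b_z(y-z)_+\big).
$$
Choose $\eta_z\in[0,1/b_z)$ with $a_z+b_z\eta_z\in\Z$, and set
$$
\tilde\gamma(y)=\frac{y^2}2+\ell(y)+\sum_{z\in Z}b_z(y-z-\eta_z)_+ .
$$
The terms with index $z$ in the two sums differ by an integer unless $y\in[z,z+\eta_z]$.
\end{proof}

\begin{lemma}\label{flat}
For every integer $B\ge2$ and all $\xi,\xi'\in\R$,
$$
\Big|\sum_{n,n'=0}^{B-1}e\Big(\frac{nn'}B+n\xi+n'\xi'\Big)\Big|\le CB\log B .
$$
\end{lemma}

\begin{proof}
The sum over $n'$ is at most $\min\{B,\operatorname{dist}(\xi'+n/B,\Z)^{-1}\}$. The points $\xi'+n/B$ are $1/B$-separated modulo $1$, so summation over $n$ gives the bound.
\end{proof}

The last lemma is included only for the comparison made in the introduction. It also follows the method of \cite{CCW}.

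\begin{lemma}\label{sub}
If $S\in\cS$, $0<t\le1/2$ and $E=\{(x,y)\in Q:|S(x,y)|\le t\}$, then $|E|^3\le Ct\log^2(1/t)$.
\end{lemma}

\begin{proof}
For distinct $y_0,y_1,y_2\in[-1,1]$, the second divided difference of $S(x,\cdot)$ at these points has $x$-derivative at least $1/2$ in absolute value. Hence the set of $x$ with $(x,y_a)\in E$ for $a=0,1,2$ has measure at most
$$
\min\Big\{2,\ 4t\sum_a\prod_{b\ne a}|y_a-y_b|^{-1}\Big\}.
$$
Integrate in $y_0,y_1,y_2$ and use H\"older's inequality in $x$.
\end{proof}

\section{Reduction to a sequence of convex functions}\label{red}

For an integer $d\ge3$ put
$$
\theta_d=\frac{(d+2)^2}{2d(2d-1)} .
$$
Note that $\theta_d\to1/4$ as $d\to\infty$.

\begin{proposition}\label{main}
Let $d\ge3$, let $M\ge M_0(d)$ be an integer, and put $N=M^{d(d-1)(2d-1)}$. There are measurable functions $\cE_0,\dots,\cE_{N-1}$ on $[0,1)$ with $|\cE_j|\le1/100$, and for every large $\Lambda$ there are a measurable function $F$ on $[0,1)$ and real functions $\gamma_1,\dots,\gamma_{N-1}$ on $\R$, with the following properties.
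\begin{enumerate}
\item[(a)] $\|F\|_\infty\le C_dN^{\theta_d}$.
\item[(b)] Each function $\gamma_j(y)-y^2/2$ is convex.
\item[(c)] Let $\Phi_0=0$ and $\Phi_j=\gamma_1+\dots+\gamma_j$. For $0\le j<N$ and $\varphi\in L^1[0,1]$,
$$
\lim_{\Lambda\to\infty}\int_0^1e(\Phi_j)\overline F\,\varphi\,dy=\int_0^1e(\cE_j)\,\varphi\,dy .
$$
\end{enumerate}
\end{proposition}

The proposition is proved in Sections \ref{con} and \ref{ver}. We first deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{M1}]
The upper bound follows from Lemma \ref{TT}. For the lower bound, fix $d$ with $\theta_d<\frac14+\epsilon$. Given $\lambda\ge1$, take the least $M\ge M_0(d)$ for which $N\ge\lambda$. Then $N\le C_d\lambda$. Choose $(x_0,y_0)$ with $\chi(x_0,y_0)\ne0$, and $0<\delta\le1$ so small that
$$
\tilde\chi(x,y)=\frac{\chi(x_0+\delta x,y_0+\delta y)}{\chi(x_0,y_0)}
$$
satisfies $|\tilde\chi-1|\le1/4$ on $[0,1]^2$. Define
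\begin{equation}\label{U}
U(x,y)=\frac N8xy^2+\sum_{j=1}^{N-1}\Id_{[j/N,\infty)}(x)\Big(\gamma_j(y)-\frac{y^2}8\Big).
\end{equation}
For $j/N\le x<(j+1)/N$ this equals $\Phi_j(y)+\frac18(Nx-j)y^2$. By (c) for each fixed $x$, and dominated convergence,
$$
\lim_{\Lambda\to\infty}\iint_{[0,1]^2}e(U)\overline{F(y)}\,\tilde\chi\,dx\,dy=\iint_{[0,1]^2}e(\cE)\,\tilde\chi\,dx\,dy,
$$
where $|\cE(x,y)|\le\frac18+\frac1{100}<\frac16$. The real part of the right side is at least $\frac12-\frac14$. Fix $\Lambda$ so that the integral on the left exceeds $1/5$ in modulus.

Each term of the sum in \eqref{U} is a nondecreasing function of $x$ times a convex function of $y$. Mollifying the two factors preserves these properties. By dominated convergence we obtain a smooth $U_1$ with $\p_x\p_y^2U_1\ge N/4$ on $\R^2$, for which the integral still exceeds $1/5$ in modulus. Put
$$
S_1(x,y)=\frac{2\pi}\lambda\,U_1\Big(\frac{x-x_0}\delta,\frac{y-y_0}\delta\Big).
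$$
Then $\p_x\p_y^2S_1\ge\pi/2$ everywhere. Let $f_1$ be the indicator function of $[x_0,x_0+\delta]$. Let $f_2(y)=\overline{F((y-y_0)/\delta)}/\|F\|_\infty$ on $[y_0,y_0+\delta)$, and $f_2=0$ elsewhere. By (a),
\begin{equation}\label{low}
\Big|\iint e^{i\lambda S_1}\chi\,f_1(x)f_2(y)\,dx\,dy\Big|\ge\frac{\delta^2|\chi(x_0,y_0)|}{5C_dN^{\theta_d}}\ge c\,\lambda^{-\frac14-\epsilon}.
\end{equation}

A measurable function of modulus at most $1$ is the average of two of modulus $1$. Hence \eqref{low} also holds with $f_1=e^{i\beta_1}$ and $f_2=e^{i\beta_2}$ for some bounded real measurable $\beta_1,\beta_2$. After halving $c$, we may take $\beta_1,\beta_2$ smooth. The phase
$$
S(x,y)=S_1(x,y)+\lambda^{-1}(\beta_1(x)+\beta_2(y))
$$
then satisfies $\p_x\p_y^2S\ge\pi/2$ and $|I_\lambda(S)|\ge c\lambda^{-1/4-\epsilon}$. Since $\pi/2>1$, a polynomial sufficiently close to $S$ in $C^3(Q)$ belongs to $\cS$ and satisfies the same bound with $c/2$.
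\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Suppose $0\le\alpha\le\min\{\frac14,\frac1q,\frac1{2p'}\}$. Interpolation between Lemma \ref{TT} and the trivial bound $\|T_\lambda\|_{1\to\infty}\le C$ gives $\|T_\lambda\|_{p_0\to q_0}\le C\lambda^{-\alpha}$, where $\frac1{q_0}=\frac1{2p_0'}=\alpha$. We have $p\ge p_0$ and $q\le q_0$, and $\chi$ has compact support, so H\"older's inequality gives the desired estimate.

Conversely, suppose that the estimate is uniform. Theorem \ref{M1} and the inequality $|I_\lambda(S)|\le4\|T_\lambda\|_{p\to q}$ give $\alpha\le1/4$. Next take $S=(x-x_0)(y-y_0)^2$, where $\chi(x_0,y_0)\ne0$, and let $f$ be the indicator function of $|y-y_0|\le\eta$. If $\xi$, $\eta$ and $\lambda\xi\eta^2$ are below a small constant, then $|T_\lambda f(x)|\ge c\eta$ for $|x-x_0|\le\xi$. Thus $\|T_\lambda\|_{p\to q}\ge c\,\xi^{1/q}\eta^{1/p'}$. The choices $(\xi,\eta)=(c\lambda^{-1},c)$ and $(\xi,\eta)=(c,c\lambda^{-1/2})$ give $\alpha\le1/q$ and $\alpha\le1/(2p')$.
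\end{proof}

\section{The construction}\label{con}

Fix $d\ge3$ and a large integer $M$, and put $A=4M$. From now on $O(\cdot)$ and $o(\cdot)$ refer to the limit $\Lambda\to\infty$ with $d$ and $M$ fixed. They are uniform in $y\in[0,1)$.

\subsection{The digits of $y$}
A \emph{cell of generation $G$} is an interval $[nM^{-G},(n+1)M^{-G})\subset[0,1)$ with $n\in\Z$. Put $Z_G=M^{-G}\Z\cap(0,1)$, so that $Z_0$ is empty. The \emph{depth} of $z\in Z_G$ is the least $g$ with $z\in Z_g$. For $g\ge1$ let
$$
y_g=\lfloor M^gy\rfloor-M\lfloor M^{g-1}y\rfloor
$$
be the $g$-th digit of $y$ in base $M$. If $z$ has depth $g$, then
\begin{equation}\label{dj}
[y_{g'}](z)=\begin{cases}0,&g'<g,\\ 1,&g'=g,\\ -(M-1),&g'>g.\end{cases}
\end{equation}

\subsection{The digits of $j$}
We use a number system with places of two kinds, corresponding to (A.1) and (A.2). Each place $w$ has a radix $r_w$ and belongs to one of the \emph{stages} $0,1,\dots,d-1$.
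\begin{itemize}
\item For $1\le m<d^2$ there is a place $u_m$ of radix $M^d$. Its stage is $\lfloor m/d\rfloor$.
\item For $2\le i\le d-1$ and $id^2+d\le s<(i+1)d^2$ there is a place $v_s$ of radix $M$. Its stage is $i$.
\end{itemize}
Order the places by stage. Within a stage the places $u_m$ come first and the places $v_s$ follow, each in increasing order of the index. Denote this order by $\prec$, and put
$$
R_w=\prod_{w'\prec w}r_{w'},\qquad G(w)=d^2\cdot(\text{the stage of }w).
$$
Thus $G$ is nondecreasing. For $i\ge1$, the product of the radices of all places of stage at most $i$ is
\begin{equation}\label{rad}
M^{d((i+1)d-1)+(i-1)(d^2-d)}=M^{2id^2-id}.
\end{equation}
For $i=d-1$ this equals $N$. Hence each integer $0\le j<N$ has a unique expansion $j=\sum_wj_wR_w$ with $0\le j_w<r_w$.

\subsection{The waves}
If $z\in Z_{id^2}$ has depth $g$, put
$$
\nu_i(z)=\Big\lfloor\frac{id^2-g}d\Big\rfloor .
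$$
Then $0\le\nu_i(z)\le id-1$, and $\nu_i(z)$ increases with $i$. If $u_m$ has stage $i$, define
\begin{equation}\label{cm}
c_m(y)=\Lambda^my+\frac12R_{u_m}y^2+\sum_{z\in Z_{id^2}}\Lambda^{\nu_i(z)+m/d^2}(y-z)_+ .
\end{equation}
The exponents in the sum are less than $id\le m$, so
\begin{equation}\label{cm'}
c_m'(y)=(1+o(1))\Lambda^m .
\end{equation}

For $d\le m<d^2$ put $m^*=d^2+d-1-m$. This is an involution of $\{d,\dots,d^2-1\}$. It has no fixed point, because $d^2+d-1$ is odd. Let $B=2d^3MA^d$. For an integer vector $n=(n_m)_{1\le m<d^2}$ put
$$
\Theta(n)=\frac1B\sum_{\substack{d\le m<d^2\\ m<m^*}}n_mn_{m^*},\qquad n\cdot c(y)=\sum_mn_mc_m(y).
$$
The function $F$ of Proposition \ref{main} is
\begin{equation}\label{F}
F(y)=\sum_{n\in\{0,\dots,B-1\}^{d^2-1}}e\big(n\cdot c(y)+\Theta(n)\big).
\end{equation}

\subsection{The staircases}
Let $v_s$ have stage $i$, and let $1\le g\le G(v_s)=id^2$. Then $d\le s-g<(i+1)d^2$. So $m=\lfloor(s-g)/d\rfloor$ satisfies $1\le m<(i+1)d$, which means that $u_m$ is a place and $u_m\prec v_s$. Define
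$$
t_{s,m}(y)=\sum_{\substack{1\le g\le G(v_s)\\ \lfloor(s-g)/d\rfloor=m}}y_g\,A^{s-g-dm}.
$$
These integer-valued functions have three properties.
\begin{enumerate}
\item[(T.1)] $0\le t_{s,m}\le A^d$.
\item[(T.2)] $t_{s,m}=0$ unless $u_m\prec v_s$.
\item[(T.3)] $t_{s,m}$ is constant on the cells of generation $\min\{G(v_s),\,d^3-dm\}$.
\end{enumerate}
For (T.3), note that every $g$ in the sum satisfies $g\le s-dm<d^3-dm$.

\subsection{The phases}
Let $y^-$ be the left endpoint of the cell of generation $G(v_s)$ that contains $y$, and put
$$
E_s(y)=\frac12\Big(R_{v_s}-\sum_mt_{s,m}(y)R_{u_m}\Big)(y-y^-)^2 .
$$
This function does not depend on $\Lambda$. To the places we attach the functions
$$
\psi_{u_m}=c_m,\qquad\psi_{v_s}=\sum_mt_{s,m}c_m+E_s .
$$
By \eqref{cm}, (T.2) and (T.3), for every place $w$,
\begin{equation}\label{quad}
\psi_w\text{ is quadratic on each cell of generation }G(w),\text{ with }\psi_w''=R_w .
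\end{equation}
For $0\le j<N$ define
$$
n_m(j,y)=j_{u_m}+\sum_sj_{v_s}t_{s,m}(y),\qquad\cE_j(y)=\sum_sj_{v_s}E_s(y).
$$
There are fewer than $d^3$ places $v_s$, so (T.1) gives $0\le n_m(j,y)<B$. Finally, put
\begin{equation}\label{phi}
\phi_j(y)=\sum_wj_w\psi_w(y)+\Theta(n(j,y)).
\end{equation}
Then $\phi_0=0$, and collecting the multiples of each $c_m$ gives
\begin{equation}\label{phi2}
\phi_j(y)=n(j,y)\cdot c(y)+\Theta(n(j,y))+\cE_j(y).
\end{equation}
We use \eqref{phi} to check convexity and \eqref{phi2} to compute the correlation with $F$.

\section{Proof of Proposition \ref{main}}\label{ver}

\subsection{The sizes of $F$ and $\cE_j$}
The sum \eqref{F} factors into $d-1$ single sums, one for each $m<d$, and $(d^2-d)/2$ double sums, one for each pair $\{m,m^*\}$. We bound the single sums trivially and the double sums by Lemma \ref{flat}. Since $B\log B\le C_dM^{d+2}$,
$$
\|F\|_\infty\le(CB\log B)^{(d-1)(d+2)/2}\le C_dM^{(d-1)(d+2)^2/2}=C_dN^{\theta_d}.
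$$
This is (a).

If $u_m\prec v_s$, then $M^dR_{u_m}\le R_{v_s}$. By (T.1) and (T.2) it follows that $|E_s|\le C_dR_{v_s}M^{-2G(v_s)}$. If $v_s$ has stage $i$, then \eqref{rad} gives $MR_{v_s}\le M^{2G(v_s)-id}$. Hence $|\cE_j|\le C_dM^{-2d}$, which is at most $1/100$ for $M\ge M_0(d)$.

\subsection{The jumps}
For an integer $\sigma\ge0$ write $\sigma=dm+\sigma_0$ with $0\le\sigma_0<d$, and put
$$
h(\sigma)=A^{\sigma_0}\Lambda^m .
$$
If $\Lambda\ge A^d$, then $h(\sigma+1)\ge Ah(\sigma)$ for all $\sigma$. Therefore
\begin{equation}\label{geo}
(M-1)\sum_{0\le\sigma'<\sigma}h(\sigma')\le\frac{M-1}{A-1}h(\sigma)\le\frac14h(\sigma).
\end{equation}
Let $z\in Z_{id^2}$ have depth $g$. We shall use three comparisons, all immediate from the definitions:
\begin{align}
0\le[c_m'](z)&\le\Lambda^{\nu_i(z)+m/d^2}&&\text{if $u_m$ has stage at most $i$},\label{K1}\\
h(s-g)&=O(\Lambda^{\nu_i(z)})&&\text{if $v_s$ has stage less than $i$ and $g\le G(v_s)$},\label{K2}\\
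h(s-g)&\ge\Lambda^{\nu_i(z)+1}&&\text{if $v_s$ has stage $i$}.\label{K3}
\end{align}
Indeed $s<id^2$ in \eqref{K2}, and $s\ge id^2+d$ in \eqref{K3}.

\begin{lemma}\label{jv}
If $z\in Z_{G(v_s)}$ has depth $g$, then
$$
\Big(\frac34-o(1)\Big)h(s-g)\le[\psi_{v_s}'](z)\le(1+o(1))\,h(s-g).
$$
\end{lemma}

\begin{proof}
Let $i$ be the stage of $v_s$. We have
$$
[\psi_{v_s}'](z)=\sum_m[t_{s,m}](z)\,c_m'(z+)+\sum_mt_{s,m}(z-)\,[c_m'](z)+[E_s'](z).
$$
The last term is $O(1)$. The second sum involves only places $u_m$ of stage at most $i$, and $m/d^2<1$. By \eqref{K1} and \eqref{K3}, both are $o(h(s-g))$. By \eqref{dj} and \eqref{cm'}, the first sum equals
$$
h(s-g)-(M-1)\sum_{g<g'\le G(v_s)}h(s-g')+o(h(s-g)).
$$
Now apply \eqref{geo}.
\end{proof}

\begin{lemma}\label{dom}
For a place $w$ put
$$
D_w=\psi_w-\sum_{w'\prec w}(r_{w'}-1)\psi_{w'} .
$$
On each cell of generation $G(w)$ the function $D_w$ is quadratic, with $D_w''=1$. For every $z\in Z_{G(w)}$ one has $[D_w'](z)\to+\infty$ as $\Lambda\to\infty$.
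\end{lemma}

\begin{proof}
The first statement follows from \eqref{quad}, the monotonicity of $G$, and the identity $R_w-\sum_{w'\prec w}(r_{w'}-1)R_{w'}=1$.

Let $i$ be the stage of $w$, and let $z\in Z_{id^2}$ have depth $g$. By \eqref{quad}, a place $w'$ with $G(w')<g$ contributes no jump at $z$.

Suppose that $w=u_m$. Then $[\psi_w'](z)=\Lambda^{\nu_i(z)+m/d^2}$. The earlier places $u_{m'}$ contribute $O(\Lambda^{\nu_i(z)+(m-1)/d^2})$, by \eqref{K1}. The earlier places $v_s$ have stage less than $i$, so they contribute $O(\Lambda^{\nu_i(z)})$, by Lemma \ref{jv} and \eqref{K2}. Thus
$$
[D_w'](z)=(1+o(1))\Lambda^{\nu_i(z)+m/d^2}\to+\infty .
$$

Suppose that $w=v_s$. The earlier places $u_m$ contribute $o(h(s-g))$, by \eqref{K1} and \eqref{K3}. By Lemma \ref{jv} and \eqref{geo}, the earlier places $v_{s'}$ contribute at most
$$
(1+o(1))(M-1)\sum_{g\le s'<s}h(s'-g)\le\Big(\frac14+o(1)\Big)h(s-g).
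$$
Using Lemma \ref{jv} once more, we get $[D_w'](z)\ge(\frac12-o(1))h(s-g)$. This tends to $+\infty$ by \eqref{K3}.
\end{proof}

\subsection{Convexity}
Let $1\le j<N$. In passing from $j-1$ to $j$, the digit at one place $w$ increases by $1$, the digit at each $w'\prec w$ drops from $r_{w'}-1$ to $0$, and the other digits do not change. By \eqref{phi},
\begin{equation}\label{step}
\phi_j-\phi_{j-1}=D_w+\Theta(n(j,\cdot))-\Theta(n(j-1,\cdot)).
\end{equation}
The next lemma is the reason for the choice of $m^*$.

\begin{lemma}\label{theta}
The function $\Theta(n(j,\cdot))-\Theta(n(j-1,\cdot))$ is constant on each cell of generation $G(w)$.
\end{lemma}

\begin{proof}
Put $\Delta_m=n_m(j,\cdot)-n_m(j-1,\cdot)$. The term of $B\Theta$ belonging to the pair $\{m,m^*\}$ changes by
$$
\Delta_m\,n_{m^*}(j,\cdot)+\Delta_{m^*}\,n_m(j-1,\cdot).
$$
It is therefore enough to show that $\Delta_m\,n_{m^*}(j',\cdot)$ is constant on the cells of generation $G(w)$, for all $d\le m<d^2$ and all $0\le j'<N$.

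Only the digits at places $w'\preceq w$ have changed, so $\Delta_m$ is constant on these cells by (T.3). If $w\prec u_m$, then $\Delta_m=0$ by (T.2). If $u_m\preceq w$, then
$$
G(w)\ge G(u_m)=d^2\lfloor m/d\rfloor\ge d(m-d+1)=d^3-dm^* .
$$
In this case $n_{m^*}(j',\cdot)$ is also constant on these cells, again by (T.3).
\end{proof}

By \eqref{step} and Lemmas \ref{dom} and \ref{theta}, the function $\phi_j-\phi_{j-1}$ satisfies the hypotheses of Lemma \ref{kink}. Here $Z=Z_{G(w)}$ does not depend on $\Lambda$, and $L\to\infty$ as $\Lambda\to\infty$. Let $\gamma_j$ be the function given by that lemma. Then (b) holds. Since $\phi_0=0$ and $N$ is fixed, we also have
\begin{equation}\label{same}
e(\Phi_j)=e(\phi_j)\quad\text{on $[0,1)$ outside a set of measure }o(1).
\end{equation}

\subsection{The correlation}
The bound (a) does not depend on $\Lambda$. So, by \eqref{same}, it suffices to prove (c) with $\phi_j$ in place of $\Phi_j$.

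Let $J$ be a cell of generation $(d-1)d^2$, the finest one in use. On $J$ the vector $n(j,y)$ has a constant value $n^0\in\{0,\dots,B-1\}^{d^2-1}$. By \eqref{F} and \eqref{phi2}, on $J$,
$$
e(\phi_j)\overline F=e(\cE_j)+e(\cE_j)\sum_{n\ne n^0}e\big((n^0-n)\cdot c(y)+\Theta(n^0)-\Theta(n)\big).
$$
For each $n\ne n^0$, the phase in the sum has the form $\kappa_0+\kappa_1y+\kappa_2y^2$ on $J$, where $\kappa_2$ does not depend on $\Lambda$. If $m$ is the largest index with $n_m\ne n_m^0$, then \eqref{cm'} gives
$$
\kappa_1=(n_m^0-n_m+o(1))\Lambda^m,
$$
so $|\kappa_1|\to\infty$. The function $e(\cE_j(y)+\kappa_2y^2)\varphi(y)$ is integrable on $J$ and does not depend on $\Lambda$. By the Riemann--Lebesgue lemma, the contribution of each $n\ne n^0$ to $\int_Je(\phi_j)\overline F\varphi\,dy$ tends to zero. Summing over the finitely many $n$ and $J$ proves (c). This completes the proof of Proposition \ref{main}, and with it the proofs of Theorems \ref{M1} and \ref{M2}. \qed

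\end{document}
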